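# Exact fingerprint of unimodal maps and optimal ordering of patterns in the Fisher-Shannon plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that different unimodal maps leave the same fingerprint on the ordinal Fisher-Shannon plane, and that its spread depends on how the patterns are sorted. We determine this fingerprint for every pattern dimension $D\ge3$. The pattern distributions of any full smooth unimodal family are dense in one rational polytope, and we find all the linear laws that it obeys. For $D=3$ it is a tetrahedron, and the four known regions of the logistic map correspond to a vertex, an edge, a face and the whole solid. We then find the sorting that gives the broadest range of Fisher information. For $D=3$ it is unique up to reversal. For $D=4$ we give a sorting within $5\times10^{-5}$ of the best of all $24!$, and for general $D$ one within $O(D4^{-D})$ of the best. For arbitrary finite data we give an approximation scheme.

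> The Fisher information of a time series depends on the order in which its ordinal patterns are listed. Good orders have been chosen by inspecting plots, which is not feasible beyond patterns of length three. We first describe exactly which pattern frequencies a map with one maximum can produce. Choosing the order then becomes an eigenvalue problem with constraints, for which optimality can be proved.

## I. INTRODUCTION

The Fisher-Shannon plane represents a system by its permutation entropy (PE) [1] and its Fisher Information Measure (FIM). The second coordinate depends on how the ordinal patterns, or *words*, are sorted [2].

Spichak and Aragoneses [3] examined the 720 sortings for $D=3$ numerically. They confirmed a fingerprint common to several maps, first reported in Ref. [4]. They also found linear relations among the word probabilities in three parameter regions of the logistic map, and none in the fourth beyond normalization and one forbidden word. They left two problems open: to find a general method that selects the sorting with the broadest range of FIM, and to find good sortings for $D=4$.

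The closest rigorous result is due to Abrams *et al.* [5]. For arbitrary measure-preserving interval maps, the word distributions form a union of open faces of a flow polytope of dimension $D!-(D-1)!$. The same polytope describes consecutive patterns of large permutations [6]. For unimodal maps, earlier work concerns which words are allowed [7,8] or estimates their frequencies numerically [9].

Here we prove that the fingerprint is universal, determine it exactly, and address both open problems. We use three established ideas:

- Unimodal families share the same periodic orbits [10–12].
- Frequency sets of finite graphs are polytopes [13].
- Attracting cycles of nearby quadratic maps can approximate very different invariant measures [14].

## II. THE FISHER-SHANNON PLANE FROM ORDINAL PATTERNS

### A. Words and permutation entropy

The word of $D$ distinct values $x_0,\dots,x_{D-1}$ lists their indices by increasing value. Thus $x_1<x_2<x_0$ gives 120. For word probabilities $P$,

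$$PE=-\frac{1}{\ln D!}\sum_iP_i\ln P_i .$$

As in Ref. [3], the labels $1,\dots,6$ denote 012, 021, 102, 120, 201, 210.

A continuous self-map of a compact interval is *unimodal* if it increases strictly up to an interior point $c$ and decreases strictly after it. Fix $D\ge3$. We call an orbit *resolved* if it does not converge to a cycle of period less than $D$. We discard the other orbits, whose windows tend to ties. A distribution is *observed* for a map if it is the limiting word frequency of resolved orbits from a set of initial points of positive measure.

### B. Fisher Information Measure

A sorting array (SA) is an ordering $\sigma$ of the $n=D!$ words. Its FIM is

$$
F_\sigma(P)=\frac12\sum_{i<n}\Big(\sqrt{P_{\sigma_{i+1}}}-\sqrt{P_{\sigma_i}}\Big)^2
=1-\frac{P_{\sigma_1}+P_{\sigma_n}}2-\sum_{i<n}\sqrt{P_{\sigma_i}P_{\sigma_{i+1}}}. \tag{1}
$$

This function is continuous and convex, takes values in $[0,1]$, and is unchanged by reversing $\sigma$.

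Reference [3] doubles Eq. (1) when one end word has probability one. For a unimodal map only the increasing word could have probability one, and this does not happen for the logistic map with $r<4$. We therefore use Eq. (1) throughout.

## III. THE COMMON FINGERPRINT OF UNIMODAL MAPS

### A. A universal polytope

Let $T(x)=1-|1-2x|$ be the tent map on $[0,1]$. We call its words *allowed*, and write $N_D$ for their number.

Let $Z_D$ consist of $0,\frac12,1$ and the points with $T^ix=T^jx$ for some $0\le i<j<D$. This finite set is forward invariant. It cuts $[0,1]$ into open *cells*, each carrying one word.

Draw an edge $J\to J'$ when $T(J)\supset J'$. The resulting graph is strongly connected, because every interval eventually covers $[0,1]$. Define $K_D$ as the convex hull of the word frequencies of its simple cycles. It is a rational polytope.

We recall some kneading theory [11,12]. An itinerary records whether each iterate is left of $c$, at $c$, or right of $c$, by the symbols $L,C,R$. The kneading sequence $\kappa(f)$ is the itinerary of $f(c)$. It is the largest itinerary of a point in the image of $f$, in the parity-lexicographic order, whose maximum is $RL^\infty$. If $c$ is periodic, $\kappa(f)$ determines the spatial order of its orbit.

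We use the intermediate value theorem for kneading sequences: *in a $C^1$-continuous family of $C^1$ unimodal maps, any kneading sequence strictly between those at two parameters occurs at an intermediate parameter.* Here $f'$ is assumed to vanish only at $c$.

Call such a family $(f_r)_{r<r_*}$ *full* if $\kappa(f_r)\ne RL^\infty$ but $\kappa(f_r)\to RL^\infty$ as $r\to r_*$. Examples, for $r$ close enough to $r_*$, are:

- the logistic map $rx(1-x)$, with $r_*=4$;
- the sine map $r\sin\pi x$, with $r_*=1$;
- the cubic map $rx(1-x^2)$, with $r_*=3\sqrt3/2$;
- Ricker's map $rxe^{-x}$, with $r_*=\infty$.

In each case $f_r(x)>x$ on $(0,c]$, and $f_r^k(c)\to0$ for each fixed $k\ge2$.

**Theorem 1.**

*(a) For every unimodal map, all limit points of the word frequencies of a resolved orbit lie in $K_D$.*

*(b) For every full family and every $r_1<r_*$, the distributions observed at parameters $r_1<r<r_*$ are dense in $K_D$.*

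Consequently, for every SA, the closure of the fingerprint of a full family is the image of $K_D$ under $(PE,F_\sigma)$. Part (a) confines the tent and cusp families to the same region.

**Lemma 1.** *A closed walk of least period greater than $2(D-1)$ is followed by a cycle of $T$ that avoids $Z_D$.*

*Proof.* Compose the inverse branches along the walk. This contraction has a fixed point $x$ in the closure of the first cell. If the orbit of $x$ meets $Z_D$, it lies in $Z_D$ and has period $q<D$. The walk is then the sequence of cells visited by a one-sided neighborhood of $x$. Since $T^{2q}$ preserves sides at $x$, the walk has period $2q$, a contradiction. ∎

*Proof of Theorem 1.* (a) An orbit of $T$ that avoids $Z_D$ follows a walk. Any finite walk splits into simple cycles and a path of bounded length, so the claim holds for these orbits.

For a unimodal map $f$, give $c$ either symbol $L$ or $R$. Let $\theta(x)$ be the unique point whose $T$-orbit visits the closed halves of $[0,1]$ according to the itinerary of $x$. Then $\theta\circ f=T\circ\theta$. The map $\theta$ is nondecreasing, since $f$ and $T$ order distinct itineraries in the same way. If the orbit of $\theta(x)$ avoids $Z_D$, the two orbits have the same words and we are done.

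Otherwise the itinerary of $x$ is eventually periodic, say with period $q$. Then $f^{2qk}(x)$ is eventually monotone in $k$, so the orbit converges to a cycle. This cycle has period $\ell\ge D$, and the orbit eventually has the same words as the cycle.

Interpolate linearly between the points of the cycle. This gives a unimodal map $g$ whose turning point belongs to the cycle. Choose its symbol so that one period contains an odd number of $R$'s.

If this period were a $k$-fold repetition with $k>1$, then $k$ would be odd, and $g^{\ell/k}$ would permute $k\ge3$ points both cyclically and monotonically. That is impossible. Hence the map $\theta$ associated with $g$ sends the cycle to a $T$-cycle of period $\ell$. This cycle avoids $Z_D$, so the previous case applies.

(b) Write $P\in K_D$ as a convex combination of simple cycles. Repeat these cycles in the corresponding proportions and join them by fixed paths. Add a fixed detour that visits a right-hand cell and later stays in the leftmost cell for $k+1$ steps, with $k\ge2D$. As the repetitions grow, the frequencies of this closed walk tend to $P$. By Lemma 1 they belong to a cycle of $T$, whose itinerary contains $RL^{k+1}$.

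Let $g$ interpolate this cycle. Passing from $T$ to $g$ changes only the symbol of the point that precedes the maximum, so a block $RL^k$ survives. Thus $\kappa(g)$ begins with $RL^k$. For $k$ large and then $r$ close to $r_*$,

$$\kappa(f_{r_1})<\kappa(g)<\kappa(f_r).$$

Some intermediate parameter therefore has a superstable cycle with the same spatial order. Its basin contains an interval, so its distribution is observed. ∎

### B. All linear laws of the fingerprint

Word frequencies satisfy the *stationarity equations*: each word of dimension $D-1$ is as likely in the first $D-1$ entries of a window as in the last $D-1$. We now show that no other linear law is hidden at any dimension.

**Theorem 2.** *Every affine equation valid on $K_D$ follows from normalization, stationarity and the vanishing of forbidden words. In particular,*

$$\dim K_D=N_D-N_{D-1}.$$

The known counts $N_2,\dots,N_6=2,5,12,31,75$ [8] give the dimensions $3,7,19,44$.

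*Proof.* Put $m=D-1$. Using normalization, write the equation as $\sum_\pi\phi(\pi)P_\pi=0$. Then $\phi$ sums to zero along every closed walk. By strong connectivity there is a function $u$, constant on cells, such that

$$\phi(\text{word of }x)=u(Tx)-u(x) \tag{2}$$

for irrational $x$.

It suffices to show that $u(x)$ depends only on the $m$-word of $x$. Equation (2) then expresses $\phi$ as a combination of stationarity equations. These are the incidence equations of a connected graph on $N_{D-1}$ vertices, so they have rank $N_{D-1}-1$, and the dimension follows.

*Step 1: jumps of $u$.* Suppose $z\in(0,1)$ has no tie among its first $m$ iterates. One of its two preimages is not periodic, and that preimage is not in $Z_D$. The image of its cell covers both sides of $z$, so Eq. (2) shows that $u$ does not jump at $z$.

Write $x_j=T^jx$, with symbol $s_j$. Once $s_0,\dots,s_{m-2}$ are fixed, each $x_j$ with $j<m-1$ is an affine function of $y=x_{m-1}$, with slope of modulus at most $\frac12$. The points with given symbols and a given $m$-word thus form an interval, on which $u$ is constant.

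Any tie in the window propagates to a tie involving $y$. So we can move $y$ in either direction, keeping the word, until it meets its neighbor in that direction. If there is no such neighbor, we can move it to $0$ or $1$ without creating a tie.

*Step 2: behavior near a tie.* Let $y$ approach a neighbor $x_a$. We claim:

(∗) *Near the limit, at most one entry $x_i$ lies between $x_m$ and $x_{a+1}$. If there is one, then $i=2a+2-m\le a$, and $i$ is the first index at which the limiting orbit is periodic.*

The limit $z$ of $x_m$ is periodic, say with least period $q$. The entries tending to $z$ have indices $m,m-q,\dots$, and satisfy $x_{j+q}-z=\lambda(x_j-z)$ with $\lambda=\pm2^q$.

Let $x_i$ lie between $x_m$ and $x_{a+1}$. If $x_{i-1}$ had a periodic limit, it would tend to the same point as $y$ and $x_a$ and lie between them. But they are neighbors. Hence $i$ is the first periodic index, so $i\le a$ and $x_i$ is the entry closest to $z$.

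It follows that $x_m$ and $x_{a+1}$ are on opposite sides of $z$. Since $i\le m-2q$, the entry $x_{m-2q}$ exists, and it also lies between them. Thus $i=m-2q$ and $a+1=m-q$, which proves (∗).

*Step 3: equal words.* Let $x,x'$ be irrational points with the same $m$-word. Among $x_0,\dots,x_{m-2}$, let $x_k$ have the largest image. Entries below $x_k$ have symbol $L$ and entries above it have symbol $R$. So among these symbols only $s_k$ can differ between $x$ and $x'$. If it does not, Step 1 gives $u(x)=u(x')$.

Otherwise we will move $x$ and $x'$ within their intervals until they have the same $D$-word and the same symbol $s_{m-1}$. Then Eq. (2) gives

$$u(x)-u(x')=u(Tx)-u(Tx').$$

For the new pair the differing symbol is at position $k-1$, or has disappeared if $k=0$. Induction on $k$ then finishes the proof.

If $y$ is the largest entry, move both $y$ and $y'$ close to $1$. The new entry is then the smallest in both windows. If $y$ is the smallest entry, move both close to $0$. The new entry is then second smallest in both.

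In the remaining case $y$ has two neighbors $x_a,x_b$, and we may assume $a\neq k$. Move $y$ close to $x_a$ and $y'$ close to $x'_a$. Both now have symbol $s_a$, and $x_m-x_{a+1}$ has the same sign as $x'_m-x'_{a+1}$. By (∗) the $D$-words agree unless, after exchanging names, $x$ has the intermediate entry $x_i$ and $x'$ has none.

In that case $k\ge i$. Otherwise the entries from index $i$ onward would be the same functions of $y$ in both orbits, with the same limit.

Now move $y'$ toward $x'_b$, stopping at $\frac12$ if that comes first. The entry $x'_m$ moves away from $x'_{a+1}$, and the first entry it can pass is $x'_i$. Just after it does so, the words agree. If the motion stops at $\frac12$, then $x'_m$ reaches $1$ and has passed $x'_i$.

Suppose instead that $y'$ reaches $x'_b$ and $x'_m$ has not passed $x'_i$. Then $s'_b=s_a$, and there are two possibilities.

- If $b+1\ne i$, then $x'_i$ stays between $x'_m$ and $x'_{b+1}$. By (∗), $i=2b+2-m$. This gives $a=b$, which is false.
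- If $b=i-1$, then $b\ne k$, so $s_b=s'_b=s_a$. In the limiting orbit of $x$, the entries $x_{i-1}$ and $x_a$ have the same symbol and the same image, so they coincide. Then $x_{i-1}$ is periodic, contrary to (∗). ∎

## IV. STRUCTURE OF THE LOGISTIC MAP FOR $D=3$

The points $\frac13,\frac25,\frac23,\frac45$ cut $[0,1]$ into intervals with the words $1,2,5,3,4$, in that order. The transitions under $T$ are

$$1\to1,2,5;\qquad2\to3;\qquad3\to5;\qquad4\to1,2;\qquad5\to3,4. \tag{3}$$

Every walk in this graph lifts to cells, using $(\frac12,\frac23)$ for word 5.

The simple cycles are $1$, $53$, $541$, $5423$ and $54123$. The counts of the last are the sum of those of $1$ and $5423$. Therefore $K_3$ is the tetrahedron with vertices

$$
\begin{aligned}
v_1&=(1,0,0,0,0,0), & v_2&=\tfrac12(0,0,1,0,1,0),\\
v_3&=\tfrac13(1,0,0,1,1,0), & v_4&=\tfrac14(0,1,1,1,1,0).
\end{aligned}
$$

Its barycentric coordinates are

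$$w_1=P_1+P_2-P_4,\quad w_2=2(P_3-P_2),\quad w_3=3(P_4-P_2),\quad w_4=4P_2 .$$

Equivalently, $K_3$ consists of the probability vectors with

$$P_6=0,\qquad P_2+P_5=P_3+P_4,\qquad P_2\le P_3,\qquad P_2\le P_4\le P_1+P_2. \tag{4}$$

The second equation is the familiar balance of peaks and valleys. By Theorem 1, Eq. (4) is the complete description of the most chaotic region of Ref. [3].

To treat the other regions, let $f(x)=rx(1-x)$ with $1+\sqrt5<r<4$. Put $c_j=f^j(\frac12)$ and $p=1-1/r$. Let $q_-<\frac12<q_+$ be the 2-cycle, and let $q'\in(p,q_+)$ satisfy $f(q')=1-q_-$.

| Region | Condition | Face of $K_3$ |
|---|---|---|
| I | $c_3\ge q'$ | the vertex $v_4$ |
| II | $p\le c_3<q'$ | the edge $v_2v_4$ |
| III | $q_-\le c_3<p$ | the triangle $v_2v_3v_4$ |
| IV | $c_3<q_-$ | the whole tetrahedron |

These are conditions on the kneading sequence, which is monotone in $r$ [12]. The boundary equations hold at $r\approx3.593$, $3.679$ and $3.891$, and identify the three thresholds seen in Ref. [3].

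**Theorem 3.** *In each region, the closure of the set of observed distributions is the stated face. In regions II–IV, every rational point in the relative interior of the face is observed exactly.*

*Proof.* The points $1/r,q_-,p,q_+$ separate the words $1,2,5,3,4$ of $f$, and its transitions are among those in Eq. (3). Thus $w_1$ is the total frequency of $1\to1$ and $1\to2$. Likewise $w_2$ is twice the frequency of $5\to3$, which occurs exactly on $(1-q_-,p)$.

Every orbit in $(0,1)$ enters the invariant interval $[c_2,c_1]$. This gives three restrictions.

- If $c_3\ge q_-$, no point of $[c_2,\frac12]$ maps below $q_-$. Hence $w_1=0$.
- If $c_3\ge p$, then $c_2\ge1/r$. Hence $P_1=0$, and also $w_3=0$.
- If $c_3\ge q'$, the set $[c_2,1-q_-]\cup[q',c_1]$ is invariant. An orbit that never enters it ends up on the decreasing branch and converges to a cycle of period at most two. Hence resolved orbits also have $w_2=0$.

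This proves containment. The stable 4-cycle realizes $v_4$.

Conversely, take a rational point in the relative interior of one of the other three faces. It is the frequency of a closed walk made by concatenating $53$, $541$ and $5423$ and inserting loops at $1$. The walk has least period greater than four, since the only primitive closed walks of length at most four are $1,53,541,5423,5411$.

Lemma 1 and the intermediate value theorem give a superstable logistic cycle with these frequencies. Its parameter exceeds $1+\sqrt5$, since its period exceeds two.

This cycle contains $c_2,c_3,c_4$. In region IV it makes a transition $1\to1$ or $1\to2$ at $c_2$, so $w_1>0$. In region III it has word 1 at $c_2$, so $w_3>0$. Together with containment, this places the parameter in the required region. ∎

The sets simulated in Ref. [3] for regions II and III omit the inequality $P_2\le P_3$. In probability space, the true region is exactly half of each.

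## V. OPTIMAL SORTING CRITERIA

By Theorem 1, the range of FIM over any full family is

$$\Delta_D(\sigma)=\max_{K_D}F_\sigma-\min_{K_D}F_\sigma .$$

This includes the logistic map on $3.5\le r<4$. By convexity, the maximum is attained at a vertex and the minimum is a convex program. Write $\Delta_D=\max_\sigma\Delta_D(\sigma)$.

The forbidden words cut an SA into runs of allowed words. Put $\xi_i=\sqrt{P_{\sigma_i}}$, numbering positions within a run. A run of length $\ell$ at an end of the array contributes

$$\tfrac12\xi^{\mathsf T}A_\ell\,\xi=\tfrac12\Big[\xi_1^2+\sum_{i<\ell}(\xi_{i+1}-\xi_i)^2\Big].$$

The eigenvalues of this form are

$$\lambda_k=1-\cos\frac{(2k-1)\pi}{2\ell+1},\qquad k=1,\dots,\ell, \tag{5}$$

and the first eigenvector is $\xi_i\propto\sin\frac{i\pi}{2\ell+1}$. An interior run has the extra term $\xi_\ell^2/2$, and its least eigenvalue is $1-\cos\frac{\pi}{\ell+1}$. Summing over runs and using $F_\sigma\le1$ gives

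$$\Delta_D(\sigma)\le\cos\frac{\pi}{2\ell+1}\quad\text{if no run is longer than }\ell. \tag{6}$$

### A. The optimum for $D=3$

**Theorem 4.** *Among the 720 arrays, the range is maximized only by SA-623451,*

$$210,\ 021,\ 102,\ 120,\ 201,\ 012,$$

*and by its reversal. The optimal range satisfies $0.9594<\Delta_3<0.9595$.*

*Proof.* For this array $F(v_2)=1$. The distribution

$$(P_2,P_3,P_4,P_5,P_1)=(4,15,29,40,47)/135$$

satisfies Eq. (4) and has $F<10.96/270<0.0406$. This gives the lower bound. Equation (6) gives the upper bound $\cos(\pi/11)<0.9595$.

Any optimal array must therefore have $F(P)<0.0406$ at some $P\in K_3$. Since $1-\cos(\pi/9)>0.06$, word 6 is at an end, and we may put it first.

Let $s$ be the positive unit first eigenvector of $A_5$. To four decimals,

$$(s_i^2)=(0.0289,\ 0.1063,\ 0.2077,\ 0.3009,\ 0.3563).$$

If $\alpha$ is the angle between $\xi$ and $s$, then $F\ge\lambda_1+(\lambda_2-\lambda_1)\sin^2\alpha$. Here $\lambda_1>0.040507$ and $\lambda_2-\lambda_1>0.3046$, so $\sin\alpha<0.0175$. Hence

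$$\sum_i|\xi_i^2-s_i^2|\le\|\xi-s\|\,\|\xi+s\|=2\sin\alpha<0.035. \tag{7}$$

In particular, the probabilities increase strictly along the array.

Equation (4) puts both $P_3$ and $P_4$ between $P_2$ and $P_5$. So word 2 precedes words 3 and 4, and both precede word 5.

It remains to place word 1. Putting it in positions $1,\dots,5$ of the run, and evaluating $P_2+P_5-P_3-P_4$ at $(s_i^2)$, gives respectively

$$-0.046,\quad-0.123,\quad-0.022,\quad0.071,\quad0.016 .$$

The true value is zero, so Eq. (7) leaves only positions 3 and 5.

For position 3 the balance reads $\xi^{\mathsf T}E\xi=0$, with $E=\mathrm{diag}(1,-1,0,-1,1)$. The tridiagonal matrix $A_5-0.0812\,I-0.02\,E$ has off-diagonal entries $-1$ and diagonal

$$(d_i)=(1.8988,\ 1.9388,\ 1.9188,\ 1.9388,\ 0.8988).$$

Its pivots are $t_1=d_1$ and $t_i=d_i-1/t_{i-1}$. They are at least

$$1.8988,\quad1.4121,\quad1.2106,\quad1.1127,\quad0.00008 .$$

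The matrix is thus positive definite. This gives $F>0.0406$, a contradiction.

Only 623451 and 624351 remain. For the second, the values of $F$ at $v_1,\dots,v_4$ are $\frac12,\frac12,\frac12,\frac14$, so its range is at most $\frac12$. ∎

The optimal array lists the words by increasing probability at $r=4$, where the probabilities are $(0,1,2,3,4,5)/15$. It has a broader range than the Lehmer and Keller orders and both arrays selected in Ref. [3]. For example, Eq. (6) bounds the range of SA$^\dagger=431652$ by $\cos(\pi/7)<0.901$.

### B. A certified array for $D=4$

**Theorem 5.** *Let $\sigma$ list the twelve forbidden words in any order, followed by*

$$2013,\ 1203,\ 3012,\ 0123,\ 0132,\ 0312,\ 1320,\ 2031,\ 2301,\ 1230,\ 0213,\ 3102 .$$

*Then $0.992066<\Delta_4(\sigma)\le\Delta_4<0.992115$.*

*Proof.* The upper bound is Eq. (6) with $\ell=12$. For the lower bound, we list the sixteen cells from left to right.

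| Cell | Right end | Word | Maps onto | Cell | Right end | Word | Maps onto |
|---|---|---|---|---|---|---|---|
| a | 1/6 | 0123 | a–e | i | 4/7 | 2301 | p |
| b | 1/5 | 0132 | f | j | 3/5 | 2031 | m, n |
| c | 2/9 | 0312 | g | k | 2/3 | 2013 | l |
| d | 2/7 | 3012 | h, i | l | 4/5 | 3102 | g–k |
| e | 1/3 | 0312 | j, k | m | 5/6 | 1320 | f |
| f | 2/5 | 0213 | l | n | 6/7 | 1230 | e |
| g | 4/9 | 2031 | m–o | o | 8/9 | 1203 | d |
| h | 1/2 | 2301 | p | p | 1 | 1230 | a–c |

The loop at a gives $F=1$. Next take the following combination of closed walks:

10(a) + 5(padh) + 23(pbflh) + 4(pcgodh) + 21(pcgmflh) + 13(lgmf) + 4(lgnejmf) + (lgnek).

Its word counts, in the order of the theorem, are

$$1,\ 4,\ 9,\ 15,\ 23,\ 30,\ 38,\ 47,\ 53,\ 58,\ 61,\ 62 .$$

They sum to 401, and Eq. (1) gives $F<6.3629/802<0.007934$. ∎

The table also shows that the Lehmer (lexicographic) order has no run longer than three. Its range is therefore below $0.901$, which confirms the expectation of Ref. [3] that it can be improved at $D=4$.

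### C. Every dimension

The number of spatial orders of unimodal cycles of period $D$ is [15]

$$M_D=\frac1{2D}\sum_{d\mid D,\ d\text{ odd}}\mu(d)\,2^{D/d}\sim\frac{2^{D-1}}D,$$

where $\mu$ is the Möbius function. Each such cycle shows $D$ distinct words, and each of these words determines the cycle. The cycles thus give $M_D$ disjoint blocks of words.

Let $\sigma^{(D)}$ list all other words first and then these blocks, one after another. We require only that the increasing word is not last.

**Theorem 6.** *For every $D\ge3$,*

$$1-\frac1D\Big(1-\cos\frac{\pi}{2M_D+1}\Big)\le\Delta_D(\sigma^{(D)})\le\Delta_D\le\cos\frac{\pi}{D2^D+1}.$$

*Thus $\sigma^{(D)}$ is within $O(D4^{-D})$ of the optimum, and $(1-\Delta_D)^{1/D}\to\frac14$.*

*Proof.* The loop at the leftmost cell puts all the mass on the increasing word, which gives $F=1$.

By Theorem 1(a), the uniform distribution on each block lies in $K_D$. Mix these distributions with weights proportional to $\sin^2\frac{j\pi}{2M_D+1}$, for $j=1,\dots,M_D$. Only block boundaries contribute to Eq. (1), and Eq. (5) gives

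$$F=\frac1D\Big(1-\cos\frac\pi{2M_D+1}\Big).$$

For the upper bound, consider one of the $2^{D-1}$ monotone branches of $T^{D-1}$. Every tie forces a tie with the last entry, which meets each earlier entry at most once on the branch. The branch therefore carries at most $D$ words. So $N_D\le D2^{D-1}$, and Eq. (6) applies. ∎

### D. Arbitrary systems and finite scans

The extremes in $\Delta_D$ may be approached only in narrow periodic windows. A finite parameter scan can miss them and favor a different array. The next result covers such scans, and makes no assumption on the dynamics. It adapts the assignment-and-patching method for travelling salesman problems [16].

**Theorem 7.** *Given $M$ distributions on $n$ words and $0<\varepsilon<1$, one can find an array whose FIM range on these data is within $\varepsilon$ of the largest possible. This takes $M^2n^3\,2^{O(\varepsilon^{-2}\log(2/\varepsilon))}$ arithmetic operations.*

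*Proof.* It suffices to maximize $F_\sigma(P)-F_\sigma(Q)$ to within $\varepsilon$ for each ordered pair $P,Q$, and keep the best result. Add a vertex $0$ to the words, and set

$$W_{ij}=\sqrt{Q_iQ_j}-\sqrt{P_iP_j},\qquad W_{0i}=W_{i0}=\tfrac12(Q_i-P_i).$$

By Eq. (1), the objective is the weight of the tour $0,\sigma_1,\dots,\sigma_n,0$.

Put $\eta=\varepsilon^2/16$, and call a word *light* if $P_i,Q_i\le\eta$. At most $2/\eta+1$ vertices are not light, counting $0$. If there is no light word, try all arrays.

Otherwise, guess the successor of each non-light vertex: either a specified non-light vertex or an unspecified light one. Discard guesses that close a cycle. For each remaining guess, find a consistent permutation of maximum weight. This is an assignment problem, solvable in $O(n^3)$ operations. For the correct guess its weight is at least that of the best tour.

Choose one light word $a_j$ from each cycle of this permutation. Put $z_i=(\sqrt{P_i},\sqrt{Q_i})$. The points $z_{a_j}$ lie in a square of side $\sqrt\eta$. The closed Sierpiński curve $\psi$ fills the unit square and satisfies $|\psi(t)-\psi(t')|\le2|t-t'|^{1/2}$ [17]. Ordering the chosen points cyclically along the rescaled curve gives

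$$\sum_j|z_{a_j}-z_{a_{j+1}}|^2\le4\eta .$$

Now give $a_j$ the former successor of $a_{j+1}$. This merges all the cycles into one tour. Since $\sum_i|z_i|^2=2$, the Cauchy–Schwarz inequality bounds the loss on edges into words by $\sqrt{8\eta}$. The edge into $0$ loses at most $\eta$. The total loss is less than $\varepsilon$. ∎

## VI. CONCLUSIONS

The common fingerprint of full unimodal families is the image of a single polytope, at every dimension and for every sorting array. Its only linear laws are normalization, stationarity and the forbidden words. For $D=3$ we obtained the exact set of distributions in all four regions of the logistic map, including the most chaotic one.

We also determined the array with the broadest range of FIM. The answer is exact for $D=3$, accurate to $5\times10^{-5}$ for $D=4$, and accurate to $O(D4^{-D})$ in general. For arbitrary finite data, Theorem 7 gives a general method with a guaranteed error.

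We have not identified the exact maximizer for $D\ge4$. Theorem 1(b) shows that every parameter interval ending at full chaos reproduces the whole fingerprint, but it does not give a scaling law for the self-similar motifs seen in Ref. [3].

## VII. DATA AVAILABILITY

No data were generated and no simulations were run. All decimals are evaluations of the stated formulas.
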